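\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title[Hodge bundles without K\"ahler models]
{Canonical extensions of Hodge bundles without K\"ahler models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L20; Secondary 14D07, 32W20}
\keywords{Hodge bundles, canonical extension, torsion-freeness,
variation of mixed Hodge structure, non-K\"ahler degeneration}

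\begin{document}

\begin{abstract}
Fujino and Fujisawa identified the higher direct images of the log
canonical sheaf of an analytic simple normal crossing pair with
canonical extensions of Hodge bundles, assuming that all strata are
K\"ahler. We show that a K\"ahler form is needed only away from the
singular fibers, provided that its volume growth is of order zero.
No lower bound for the form is required. The singular fibers may lie
outside Fujiki's class $\mathcal C$, and the variation of mixed Hodge
structure may fail to be admissible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Koll\'ar \cite{Ko} and Nakayama \cite{N} described the higher direct
images of canonical sheaves as canonical extensions of Hodge bundles.
Their theorem was extended to projective analytic morphisms by Moriwaki
\cite{Mo}, to K\"ahler morphisms by Takegoshi \cite{T}, and to pairs in
\cite{F,FF1,FFS}. Fujino and Fujisawa \cite[Theorem 1.1]{FF} treat
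analytic simple normal crossing pairs whose strata are K\"ahler.

The variation of mixed Hodge structure in their theorem depends only on
the smooth part of the family. One may therefore ask whether the K\"ahler
forms have to exist on the singular fibers at all. We prove that they do
not, under the following growth condition.

\begin{defn}[K\"ahler forms of order zero]\label{def}
Let $X$ be a complex manifold of dimension $N$ with a Hermitian form
$\gamma$, and let $E\subset X$ be a nowhere dense closed analytic subset.
A K\"ahler form $\theta$ on $X\setminus E$ has \emph{order zero} if
\[
\int_{K\setminus E}|\tau|^{\ep}(\theta+\gamma)^N<\infty
\qquad\text{for every }\ep>0
\]
whenever $K\subset X$ is compact and $\tau$ is a finite system of
equations for $E$ near $K$.
\end{defn}

In other words, the volume of $K\cap\{|\tau|>r\}$ for $\theta+\gamma$
grows more slowly than every power of $1/r$. This is only an upper bound,
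and $\theta$ may degenerate arbitrarily fast along $E$. It holds for
forms with Poincar\'e growth and for forms with logarithmic poles. The
latter may have infinite mass near $E$.

\begin{thm}[Canonical extensions of Hodge bundles]\label{main}
Let $f\colon (X,D)\to Y$ be a proper surjective morphism from an analytic
simple normal crossing pair, with $D$ reduced, to a connected complex
manifold. Let $\Sigma\subset Y$ be a normal crossing divisor, and suppose
that all strata of $(X,D)$ dominate $Y$ and are smooth over
$Y^*=Y\setminus\Sigma$. Write $X^*=f^{-1}(Y^*)$ and $d=\dim X-\dim Y$.
Assume that, for every stratum $S$, the open set $S\cap X^*$ of $S$
carries a K\"ahler form of order zero. Then the following hold for all
$k$ and $i$.
\begin{itemize}
\item[(i)] $R^k(f|_{X^*\setminus D})_!\mathbb R$ underlies a graded
polarizable variation of $\mathbb R$-mixed Hodge structure on $Y^*$.
\end{itemize}
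Let $(\cV^k,L,F)$ be the associated bundle with its weight and Hodge
filtrations, and let ${}^l\cV^k$ be its lower canonical extension.
Extend $L$ and $F$ by intersecting ${}^l\cV^k$ with their direct images
under $Y^*\hookrightarrow Y$.
\begin{itemize}
\item[(ii)] $\Gr_F^0\Gr^L_m({}^l\cV^k)$ is locally free for every $m$.
\item[(iii)] $R^kf_*\cO_X(-D)\simeq\Gr_F^0({}^l\cV^k)$, and this sheaf is
locally free.
\item[(iv)] $R^if_*\omega_{X/Y}(D)\simeq
\bigl(\Gr_F^0({}^l\cV^{d-i})\bigr)^*$, and this sheaf is locally free.
\end{itemize}
Suppose in addition that
\begin{itemize}
\item[$(*)$] for every stratum $S$, the fibers $S_y$, $y\in Y^*$, carry
K\"ahler forms which dominate a fixed Hermitian form of $S$ and whose
volumes are locally $O(|\tau(y)|^{-\ep})$ for every $\ep>0$, where $\tau$
is a local equation of $\Sigma$.
\end{itemize}
Then we also have:
\begin{itemize}
\item[(v)] $\Gr_F^p\Gr^L_m({}^l\cV^k)$ is locally free for all $p$ and $m$.
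\end{itemize}
\end{thm}

Both hypotheses hold when the strata are K\"ahler, so Theorem \ref{main}
contains \cite[Theorem 1.1]{FF}. It does not reduce to that theorem by
modifications and base changes. In Example \ref{hopf} both hypotheses
hold, but the central fiber has a component with odd first Betti number.
In Example \ref{nonadm} they hold, but the variation in (i) is not
admissible, so it does not extend to a mixed Hodge module. Even so, the
conclusions of \cite[Theorems 1.3 and 1.4]{FF} remain true.

\begin{thm}[Weight spectral sequence and semipositivity]\label{weight}
In Theorem \ref{main}, without $(*)$, the following hold.
\begin{itemize}
\item[(i)] The spectral sequence
$E_1^{p,q}=\bigoplus_SR^qf_*\cO_S\Rightarrow R^{p+q}f_*\cO_X(-D)$, with
$S$ ranging over the strata of dimension $\dim X-p$, degenerates at
$E_2$, and $d_1$ splits.
\item[(ii)] If the local monodromies of $\cV^{d-i}$ are unipotent, then
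the pull-back of $R^if_*\omega_{X/Y}(D)$ by any morphism from a
projective variety to $Y$ is nef.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main} rests on two further results. The first
extends the torsion-freeness theorem of Koll\'ar and Takegoshi.

\begin{thm}[Torsion-freeness]\label{tf}
Let $f\colon X\to Y$ be a proper surjective morphism from a connected
complex manifold to a complex variety. Suppose that
$X\setminus f^{-1}(\Sigma)$ carries a K\"ahler form of order zero for
some closed analytic subset $\Sigma\subsetneq Y$. Then $R^qf_*\omega_X$
is torsion-free for every $q$.
\end{thm}

The second extends Steenbrink's theorem \cite[(2.11)]{St2}. Its
hypothesis involves only a sequence of smooth fibers.

\begin{thm}[One-parameter degenerations]\label{disc}
Let $f\colon X\to\Delta$ be a proper surjective morphism from a connected
complex manifold to a disc, smooth over $\Delta\setminus\{0\}$, such that
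$E=f^{-1}(0)_{\rm red}$ has simple normal crossings. Fix a Hermitian form
$\gamma$ on $X$. Suppose that, for $t\ne0$ in some sequence tending to
$0$, the fiber $X_t$ has a K\"ahler form $\theta_t\ge\gamma|_{X_t}$, and
that the volumes are $O(|t|^{-\ep})$ for every $\ep>0$. Then, near $0$,
all $R^qf_*\Omega^p_{X/\Delta}(\log E)$ are locally free and the relative
logarithmic Hodge to de Rham spectral sequence degenerates at $E_1$.
\end{thm}

\begin{rem}[Earlier work and method]
The analytic results in \cite{T,FFS,FF}, and the recent local freeness
theorem in \cite{FT}, use a K\"ahler metric on a neighborhood of the
singular fiber or on a model of it. Over a disc, Steenbrink's method also
applies when the components of the central fiber are K\"ahler or in class
$\mathcal C$; compare \cite{KLS}. For smooth families one can sometimes
prove that a limit of K\"ahler manifolds is in class $\mathcal C$; see
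\cite{LS} and its references. In our setting that statement is false.

The main new step is Theorem \ref{metric}. It replaces a K\"ahler form of
order zero by one whose inverse lies in $L^r$, for a prescribed $r$. The
idea of obtaining lower bounds from a Monge--Amp\`ere equation and the
Cauchy--Schwarz inequality comes from Demailly--P\u aun \cite{DP}, Chiose
\cite{Ch} and Popovici \cite{P}. They construct K\"ahler currents, which
need not exist here. The $L^r$ bound turns out to be enough for the
method of harmonic forms of Enoki \cite{E} and Takegoshi \cite{T}. The
passage from strata to pairs follows \cite{FF}.
\end{rem}

\begin{rem}[Limits of the result]
It is not enough that the smooth fibers be K\"ahler: by Example
\ref{twistor}, Theorem \ref{main} (iv) and Theorem \ref{tf} then fail. The
best conceivable statement would assume only that every $S\cap X^*$ is
K\"ahler. We have neither proved nor disproved it. We also do not know
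whether (v) holds without $(*)$, except when $\cV^k$ is pure, in which
case it follows from Schmid's theorem.
\end{rem}

Section \ref{s2} recalls the results that we use and proves two mass
estimates. Section \ref{s3} constructs the improved K\"ahler form. In
Section \ref{s4} we prove Theorem \ref{tf} and treat a single stratum.
Section \ref{s5} proves Theorem \ref{disc}, and Section \ref{s6} proves
Theorems \ref{main} and \ref{weight}. The examples are in Section
\ref{s7}.

Complex spaces are Hausdorff and second-countable. Simple normal crossing
pairs, strata and canonical extensions are as in \cite[Section 2]{FF}. In
particular, the residues of ${}^l\cV$ and ${}^u\cV$ have eigenvalues in
$[0,1)$ and $(-1,0]$ respectively. We write
$dd^c=\sqrt{-1}\partial\db$ and $\theta_\varphi=\theta+dd^c\varphi$.

\section{Preliminaries}\label{s2}

\subsection{Known results}

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{dirichlet}
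Let $(\overline U,\theta)$ be a compact K\"ahler manifold of dimension
$N$ with smooth boundary and without closed components, and let $\mu$ be
a smooth positive volume form on $\overline U$. Suppose that some
$u\in C^\infty(\overline U)$ satisfies $\theta_u>0$, $\theta_u^N\ge\mu$
and $u|_{\partial U}=0$. Then there is $\psi\in C^\infty(\overline U)$
with $\theta_\psi>0$, $\theta_\psi^N=\mu$ and $\psi|_{\partial U}=0$.
\end{thm}

The next statement is a standard consequence of the nilpotent orbit
theorem \cite[(4.12)]{Sc} and the norm estimates of \cite{CKS,Ka}.

\begin{thm}\label{norm}
Let $\cV$ underlie a polarized variation of $\mathbb R$-Hodge structure
with quasi-unipotent local monodromies on the complement of a normal
crossing divisor $\{\tau=0\}$. Then $F$ extends to filtrations by
subbundles of ${}^u\cV$ and ${}^l\cV$. A holomorphic section $s$ of $\cV$
extends to ${}^u\cV$ if and only if its Hodge norm $\|s\|$ is locally
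square integrable. In that case $\|s\|^2|\tau|^{-\delta}$ is locally
integrable for small $\delta>0$.
\end{thm}

\begin{thm}[{\cite[(2.18), (2.20)]{St1}}]\label{steen}
Let $f\colon X\to\Delta$ be a proper surjective morphism from a connected
complex manifold, smooth over $\Delta\setminus\{0\}$, such that
$E=f^{-1}(0)_{\rm red}$ has simple normal crossings. Then
$R^kf_*\Omega^\bullet_{X/\Delta}(\log E)$ is locally free, commutes with
restriction to points, and is the lower canonical extension of its
restriction to $\Delta\setminus\{0\}$. Its residue has rational
eigenvalues.
\end{thm}

Theorem \ref{steen} follows from a computation of nearby cycles which is
local on $X$. It needs no K\"ahler hypothesis.

\subsection{Lemmas on K\"ahler forms of order zero}

A form of order zero still has order zero if we enlarge $E$. Our first
lemma is a weighted Chern--Levine--Nirenberg inequality.

\begin{lem}\label{cln}
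Let $U\subset\mathbb C^N$ be a domain with Euclidean form $\beta$. Let
$\tau\not\equiv0$ be holomorphic on $U$ with $\ell:=-\log|\tau|\ge1$, and
let $\theta$ be a K\"ahler form of order zero on $\{\tau\ne0\}$. Fix a
compact set $K\subset U$ and numbers $A\ge1$, $\ep>0$. Then there is a
constant $C$ such that
\[
\int_{K\cap\{\ell\le j+2\}}e^{-\ep\ell}
\bigl(A(\theta+\beta)+dd^cv\bigr)^N\le C
\]
for every $j\ge1$ and every smooth function $v$ on $\{\ell<j+3\}$ with
$|v|\le A\ell^2$ and $A(\theta+\beta)+dd^cv\ge0$.
\end{lem}

\begin{proof}
Put $\Omega_0=A(\theta+\beta)$. Given $\delta>0$, choose a smooth function
$h_j$ which vanishes on $[j+1,\infty)$ and satisfies
$0\le h_j''(x)\le e^{-\delta x}$, with equality on the right for
$x\le j$. Then $0\le h_j(x)\le\delta^{-2}e^{-\delta x}$. Since $\ell$ is
pluriharmonic, for $0\le\chi\in C_c^\infty(U)$ we have
\[
\int\chi h_j''(\ell)\,d\ell\wedge d^c\ell\wedge\Omega_0^{N-1}
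=\int h_j(\ell)\,dd^c\chi\wedge\Omega_0^{N-1}
\le C\int_{\Supp\chi}e^{-\delta\ell}\Omega_0^N.
\]
Let $j\to\infty$. As $d\ell\wedge d^c\ell$ has rank at most one, the
K\"ahler form $\Omega=\Omega_0+d\ell\wedge d^c\ell$ has order zero.

Choose cut-off functions $\chi_0,\dots,\chi_N\in C_c^\infty(U)$ equal to
$1$ on $K$, and cut-off functions $\zeta_0,\dots,\zeta_N$ on $\mathbb R$
equal to $1$ on $(-\infty,2]$ and to $0$ near $[3,\infty)$. In both lists
we require each function to equal $1$ on the support of the next. Take
$0<\ep_0<\dots<\ep_N=\ep$ and put
$\rho_k=\chi_k\,\zeta_k(\ell-j)e^{-\ep_k\ell}$. Then
$\rho_k\le\rho_{k-1}$ and $\pm v\,dd^c\rho_k\le C\rho_{k-1}\Omega$, with
$C$ independent of $j$ and $v$. With $\Omega_v=\Omega+dd^cv\ge0$, Stokes'
theorem gives
\[
\int\rho_k\,\Omega_v^k\wedge\Omega^{N-k}
=\int(\rho_k\Omega+v\,dd^c\rho_k)\wedge\Omega_v^{k-1}\wedge\Omega^{N-k}
\le C\int\rho_{k-1}\Omega_v^{k-1}\wedge\Omega^{N-k+1}.
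\]
The lemma follows by induction on $k$.
\end{proof}

When $E$ is a simple normal crossing divisor, $\gamma_{\log}$ denotes the
form on $X\setminus E$ given by a smooth Hermitian metric on
$T_X(-\log E)$.

\begin{lem}\label{log}
Let $E=\{\tau=0\}$ be a hypersurface in $X$, and let $\theta$ be a
K\"ahler form of order zero on $X\setminus E$.
\begin{itemize}
\item[(i)] If $\mu\colon Z\to X$ is a projective modification of
manifolds which is an isomorphism over $X\setminus E$, then $\theta$ has
order zero on $Z$.
\item[(ii)] If $E$ has simple normal crossings, then
$|\tau|^\ep(\theta+\gamma_{\log})^N$ is locally integrable on $X$ for
every $\ep>0$.
\end{itemize}
\end{lem}

\begin{proof}
We work over a small coordinate ball and apply Lemma \ref{cln} with
$j\to\infty$. For (i), take an effective exceptional divisor $G$ such
that $-G$ is $\mu$-ample, and let $v=\log|s_G|^2$, where $s_G$ is its
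canonical section. For a suitable metric on $\cO_Z(G)$ and large $A$, the
form $A\beta+dd^cv$ extends to a K\"ahler form upstairs, and
$|v|\le A\ell$. For (ii), if $E=\{z_1\cdots z_r=0\}$, take
$v=\sum_{i\le r}(\log|z_i|)^2$.
\end{proof}

\section{On K\"ahler forms with integrable inverse}\label{s3}

\begin{say}\label{setting}
Let $B_r\subset\mathbb C^m$ be the ball of radius $r$. Let
$f=(f_1,\dots,f_m)\colon X\to B_5$ be a proper morphism from a complex
manifold of pure dimension $N$. Let $\tau$ be a holomorphic function on
$B_5$ with $|\tau|\le e^{-1}$, and denote its pull-back by the same
letter. We assume that $E=\{\tau=0\}\subset X$ is a simple normal
crossing divisor, that $df\ne0$ at every point of $X^*=X\setminus E$, and
that $\theta$ is a K\"ahler form of order zero on $X^*$.

Put $\ell=-\log|\tau|$, $X_r=f^{-1}(B_r)$ and $X_r^*=X_r\setminus E$. We
use the compact sets
\[
A_j=\{|f|\le2,\ \ell\le j+1\},\qquad A_j'=\{|f|\le3,\ \ell\le j+3\}.
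\]
Fix a Hermitian form $\gamma$ such that $\{|f|\le2\}$ has volume at most
$1$ for $dV=\gamma^N$. Note that $e^{\delta\ell}$ is integrable on $X_3$
for small $\delta>0$.
\end{say}

The goal of this section is the following theorem.

\begin{thm}\label{metric}
In \ref{setting}, let $r\ge1$. There is a K\"ahler form
$\Theta=10\theta+dd^cv$ of order zero on $X_3^*$, with $v$ smooth on
$X_3^*$, such that
\[
\Theta\ge\theta+d\ell\wedge d^c\ell\qquad\text{and}\qquad
\int_{X_2^*}(\tr_\Theta\gamma)^r\,dV<\infty.
\]
\end{thm}

We first solve Monge--Amp\`ere equations with bounds independent of $j$.

\begin{lem}\label{ma}
There are $j_0$ and constants $C_k$, $k\ge1$, with the following
property. Let $j\ge j_0$, and let $g\ge0$ be smooth near $A_j$ with
$\int_{A_j}g\,dV\le1$. Then there is a smooth function $\psi\le0$ near
$A_j'$ such that $\theta_\psi>0$,
\[
\theta_\psi^N\ge g\,dV\ \text{ on }A_j,\qquad
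\|\psi\|_{L^k(A_j,dV)}\le C_k\ \text{ for every }k.
\]
\end{lem}

\begin{proof}
\setcounter{step}{0}
\begin{step}
We construct $\psi$. The function $\rho=|f|^2+e^{2(\ell-j-3)}$ is
plurisubharmonic on $X^*$. Choose a regular value $c\in(10,11)$ and put
$U=\{\rho<c\}$, so that $A'_j\subset U\Subset X_4^*$. Since $df\ne0$,
there are no closed components. Cutting $g$ off outside $A_j$, we may
assume that it is smooth on $\overline U$ and that $\int_Ug\,dV\le2$.
The form $\theta^{N-1}\wedge dd^c\rho$ is strictly positive, again
because $df\ne0$. Hence a large multiple of $\rho-c$ is a subsolution of
\[
\theta_\psi^N=\theta^N+g\,dV,\qquad\psi|_{\partial U}=0,
\]
and Theorem \ref{dirichlet} gives a solution with $\theta_\psi>0$. By the
inequality of arithmetic and geometric means, $\tr_\theta dd^c\psi\ge0$.
Thus $\psi\le0$.
\end{step}

\begin{step}
Let $G\Subset X_3^*$ be open and nonempty. We show that
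$\sup_G\psi\ge-C_G$ whenever $G\subset A_j'$, with $C_G$ independent of
$j$ and $g$.

For $T>0$ put $w=T(|f|^2-16)$, so that $-16T\le w<0$ on $\overline U$.
The comparison principle gives
$\int_{\{\psi<w\}}\theta_w^N\le\int_{\{\psi<w\}}\theta_\psi^N$.
Subtracting the integral of $\theta^N$, we obtain
\[
T\int_{\{\psi<-16T\}}\theta^{N-1}\wedge dd^c|f|^2\le2.
\]
For $T$ large in terms of $G$, the set $\{\psi<-16T\}$ therefore does not
contain $G$.
\end{step}

\begin{step}
We prove the $L^k$ bound. Cover $\{|f|\le2\}$ by finitely many sets
$\{|z_i|<e^{-1}\}$, where $z$ is a coordinate system near a closed unit
polydisc in $X_3$ with $E\subset\{z_1\cdots z_N=0\}$. We may assume that
$\ell$ differs by at most $1/4$ from an affine function $\ell_0$ of
$x=(\log|z_1|,\dots,\log|z_N|)$. Fix one chart. Until the last formula of
this step, balls, masses and norms refer to the Euclidean metric in the
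coordinates $\log z_i$.

The set $\Gamma_j=\{x: x_i\le-1,\ \ell_0(x)\le j+2\}$ is convex. It
contains $x^0=(-1,\dots,-1)$ if $j\ge j_0$, for a suitable $j_0$. Fix
$0<a<1/10$ such that $\ell_0$ varies by less than $1/2$ over a distance
$5a$. For $x\in\Gamma_j$, the function $\psi$ is defined on the preimage
$G_x$ of the ball of radius $5a$ around $x$. Apply Lemma \ref{log} (ii)
to the divisor $\{z_1\cdots z_N=0\}$. It shows that the mass of $\theta$
on $G_x$ is at most $C_\ep e^{\ep|x|}$ for every $\ep>0$.

Average $\psi$ over the tori $\{x=\text{const}\}$. Convolve the result
with a fixed smooth nonnegative function which is supported in the ball
of radius $4a$ and positive on the closed ball of radius $3a$. This gives
a function $M$ on $\Gamma_j$. Since $dd^c\psi\ge-\theta$, the Hessian of
$M$ is bounded below by $-C_\ep e^{\ep|x|}$. By Step 2 and the
compactness of families of quasi-plurisubharmonic functions, $\psi$ is
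uniformly bounded in $L^1_{\rm loc}(G_{x^0})$. So $M$ and its gradient
are uniformly bounded at $x^0$. Taylor's formula on the segment $[x^0,x]$
now gives $M(x)\ge-C_\ep e^{2\ep|x|}$. As $\psi\le0$, the $L^1$ norm of
$\psi$ on any ball of radius $3a$ centered over $x$ is at most
$C_\ep e^{2\ep|x|}$.

On the concentric ball of radius $2a$ we can write $\theta=dd^cu$, with
$\|u\|_{L^1}$ at most a fixed multiple of the mass of $\theta$ on $G_x$.
Both $u$ and $u+\psi$ are plurisubharmonic. For such functions, the $L^k$
norm on the ball of radius $a$ is at most a constant, depending on $k$,
times the $L^1$ norm on the ball of radius $2a$. Hence the $L^k$ norm of
$\psi$ on the small ball is at most $C_{k,\ep}e^{2\ep|x|}$. The density
of $dV$ in our coordinates is $O(e^{-2|x|})$. The contribution of the
chart to $\int_{A_j}|\psi|^kdV$ is thus at most
\[
C_{k,\ep}\int_{\mathbb R^N}e^{(2k\ep-2)|x|}\,dx,
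\]
which is finite for $\ep<1/k$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Put $p=4r$, and let $p'$ be the conjugate exponent. For $j\ge j_0$, let
$\mathcal P_j$ be the convex set of smooth functions $\varphi$ near
$A_j'$ with $0\le\varphi\le1$ and $\theta_\varphi>0$. It contains $0$.
Write $Q_\varphi=(\tr_{\theta_\varphi}\gamma)^{1/2}$. In Steps 1 and 2,
norms and integrals are taken on $A_j$, and constants are independent of
$j$.

\setcounter{step}{0}
\begin{step}
We show that, for each smooth $g\ge0$ with $\|g\|_{p'}\le1$, some
$\varphi\in\mathcal P_j$ satisfies $\int gQ_\varphi\,dV\le C_0$.

Take $\psi$ from Lemma \ref{ma} and put $\varphi=(1-\psi)^{-1}$. Then
$dd^c\varphi\ge\varphi^2dd^c\psi$, so
$\theta_\varphi\ge\varphi^2\theta_\psi$. Hence $\varphi\in\mathcal P_j$
and $\theta_\varphi^N\ge\varphi^{2N}g\,dV$. We have
$Q_\varphi^2\theta_\varphi^N=N\theta_\varphi^{N-1}\wedge\gamma$, so
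Lemma \ref{cln}, applied on finitely many charts, gives
\[
\int gQ_\varphi^2\varphi^{2N}e^{-\ep\ell}\,dV
\le N\int e^{-\ep\ell}\theta_\varphi^{N-1}\wedge\gamma\le C_\ep.
\]
For a fixed small $\ep>0$, Lemma \ref{ma} gives
\[
\int g\varphi^{-2N}e^{\ep\ell}\,dV
\le\|(1-\psi)^{2N}\|_{2p}\,\|e^{\ep\ell}\|_{2p}\le C.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{step}

\begin{step}
We show that $I_j=\inf_{\varphi\in\mathcal P_j}\|Q_\varphi\|_p$ is
bounded.

Let $\varphi\in\mathcal P_j$. Apply Step 1 to a multiple of
$Q_\varphi^{p-1}$ to obtain $\varphi'\in\mathcal P_j$. For
$\varphi''=(\varphi+\varphi')/2$ we have
$Q_{\varphi''}\le\sqrt2\min(Q_\varphi,Q_{\varphi'})$. Therefore
\[
I_j^p\le\|Q_{\varphi''}\|_p^p
\le2^{p/2}\int Q_\varphi^{p-1}Q_{\varphi'}\,dV
\le2^{p/2}C_0\|Q_\varphi\|_p^{p-1}.
\]
Taking the infimum over $\varphi$, we get $I_j\le2^{p/2}C_0$. We choose
$\varphi_j\in\mathcal P_j$ with $\|Q_{\varphi_j}\|_p\le C$.
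\end{step}

\begin{step}
We glue the $\varphi_j$. Let $0\le\chi\le1$ be smooth, equal to $1$ on
$[0,1]$ and supported in $(-1,2)$, and put $\chi_j=\chi(\ell-j)$. In
$dd^c(\chi_j^2e^{\varphi_j})$, the mixed terms are absorbed by
$\chi_j^2e^{\varphi_j}d\varphi_j\wedge d^c\varphi_j$ at the cost of a
fixed multiple of $d\ell\wedge d^c\ell$. As $1\le e^{\varphi_j}\le3$, we
find
\[
dd^c(\chi_j^2e^{\varphi_j})\ge
\chi_j^2\theta_{\varphi_j}-3\theta-C\,d\ell\wedge d^c\ell.
\]
Each point lies in the support of at most three $\chi_j$. Put
$v=A\ell^2+\sum_{j\ge j_0}\chi_j^2e^{\varphi_j}$ with $A$ large. Then
\[
\Theta=10\theta+dd^cv\ge\theta+d\ell\wedge d^c\ell
+\sum_{j\ge j_0}\chi_j^2\theta_{\varphi_j}
\]
on $X_3^*$, and $\Theta$ has order zero by Lemma \ref{cln}.

The set $X_2\cap\{j\le\ell\le j+1\}$ has volume $O(e^{-\delta j})$ for
some $\delta>0$, and $\tr_\Theta\gamma\le Q_{\varphi_j}^2$ on it. By Step
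2 and the Cauchy--Schwarz inequality, the integral of
$(\tr_\Theta\gamma)^r$ over this set is $O(e^{-\delta j/2})$. These
bounds are summable, and the rest of $X_2^*$ is relatively compact in
$X_3^*$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{tf} and the case of one stratum}\label{s4}

We use three pointwise inequalities, which follow by diagonalizing a
Hermitian form $\Theta$ with respect to $\gamma$. If $a$, $\xi$ and $u$
have types $(N,q)$, $(0,N-q)$ and $(N-q,0)$, then
\begin{align}
|a|^2_\Theta\,\Theta^N&\le C\,(\tr_\Theta\gamma)^q\,|a|_\gamma^2\,dV,
\label{pa}\\
|\xi|^2_\Theta\,\Theta^N&\le C\,|\xi|_\gamma^2\,
\Theta^q\wedge\gamma^{N-q},\label{pxi}\\
|u|^2_\gamma\,dV&\le C\,(\tr_\Theta\gamma)^q\,|u|_\Theta^2\,\Theta^N.
\label{pu}
\end{align}

\begin{lem}\label{inj}
In \ref{setting}, a class in $H^q(X_3,\omega_X)$ which vanishes on
$X_3^*$ also vanishes on $X_1$.
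\end{lem}

\begin{proof}
We may assume $q\ge1$. Represent the class by a smooth $(N,q)$-form $a$,
and write $a=\db b$ on $X_3^*$. Take $\Theta$ from Theorem \ref{metric}
with $r=2N$. Let $\kappa$ be a smooth convex function which vanishes on
$(-\infty,0]$ and has slope $1$ near $+\infty$. On $X_2^*$ put
\[
\widetilde\Theta=\Theta+dd^c\kappa\bigl(-\log(4-|f|^2)\bigr),\qquad
\phi=|f|^2-\delta\ell.
\]
The K\"ahler form $\widetilde\Theta$ equals $\Theta$ on $X_1^*$. It is
complete, because the exhaustion $\ell-\log(4-|f|^2)$ has bounded
gradient. We use $L^2$ norms for $\widetilde\Theta$ with the weight
$e^{-\phi}$. By \eqref{pa}, $a$ is in $L^2$ if $\delta>0$ is small.

Let $h$ be the harmonic projection of $a$. Write
$h=\widetilde\Theta^q\wedge u$ with $u$ of type $(N-q,0)$. For every
$(N,q)$-form $\alpha$ in $L^2$ we have
$\langle\alpha,h\rangle=c\int\alpha\wedge\bar u\,e^{-\phi}$, with a
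constant $c\ne0$. The equation $\db^*h=0$ thus means
$\partial(e^{-\phi}u)=0$. Since $dd^c\phi=dd^c|f|^2$, the curvature term
in the Bochner--Kodaira--Nakano inequality for $h$ is a positive multiple
of $\sum_i\|df_i\wedge u\|^2$. By completeness this term vanishes, so
$df_i\wedge u=0$ for all $i$.

Let $\chi$ be the pull-back of a real smooth function with compact
support in $B_2\setminus\{\tau=0\}$. Then $\partial(\chi e^{-\phi}u)=0$,
and hence
\[
\langle\chi a,h\rangle=c\int\db b\wedge\chi e^{-\phi}\bar u=0.
\]
Letting $\chi$ increase to $1$, we get $\|h\|^2=\langle a,h\rangle=0$. By
completeness again, $a=\lim\db b_\nu$ in $L^2$, where the $b_\nu$ are
smooth and compactly supported in $X_2^*$.

Now let $\xi$ be a smooth $\db$-closed $(0,N-q)$-form with compact
support in $X_1$. This support may meet $E$. We have
$e^\phi\le C|\tau|^\delta$, and $\Theta$ has order zero. By \eqref{pxi},
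$\xi$ is square integrable for the dual weight $e^{\phi}$. Consequently
\[
\int a\wedge\xi=\lim_\nu\int\db b_\nu\wedge\xi=0.
\]
The same holds for compactly supported $\db$-closed currents, since these
are cohomologous with compact supports to smooth forms. Finally, $X_1$ is
holomorphically convex, so $H^q(X_1,\omega_X)$ is Hausdorff
\cite[Lemma II.1]{Pr}. By the Hahn--Banach theorem, $a$ is $\db$-exact on
$X_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tf}]
We may assume $\dim Y\ge1$. Let $a$ be a torsion germ at $y\in Y$. Choose
a non-zero-divisor $\tau\in\cO_{Y,y}$ which kills $a$ and vanishes on
$\Sigma\cup\{y\}$. Over a small neighborhood of $y$ we have
$|\tau|\le e^{-1}$, and $\tau\circ f$ has no nonzero critical value.
Embed such a neighborhood as a closed subspace of $B_5$, with $y=0$.

After a projective modification $\mu\colon Z\to X$ centered over
$\{\tau=0\}$, we are in \ref{setting}, by Lemma \ref{log} (i). The direct
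images do not change, because $R\mu_*\omega_Z=\omega_X$. The class $a$
vanishes where $\tau\ne0$, so its germ is zero by Lemma \ref{inj}.
\end{proof}

The next theorem replaces \cite[Theorem 2.15]{FF}, which is due to
Takegoshi and Nakayama.

\begin{thm}[One stratum]\label{pure}
In Theorem \ref{main}, suppose that $X$ is a connected manifold and that
$D=0$. Then the natural isomorphisms over $Y^*$ extend to isomorphisms
\[
R^qf_*\omega_{X/Y}\simeq F^d({}^u\cV^{d+q}),\qquad
R^kf_*\cO_X\simeq\Gr^0_F({}^l\cV^k).
\]
\end{thm}

\begin{proof}
The K\"ahler form $\theta$ on $X^*$ polarizes the variations $\cV^k$. The
problem is local on $Y$. After a modification over $\Sigma$ we may assume
that we are in \ref{setting}, with $Y=B_5$ and $\Sigma=\{\tau=0\}$, and
it suffices to compare stalks at $0$. The local monodromies are
quasi-unipotent, by Theorem \ref{steen} on general transversal discs.

By Theorem \ref{tf}, a section of $R^qf_*\omega_X$ is determined by its
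restriction to $Y^*$. That restriction has the form
$dt_1\wedge\dots\wedge dt_m\otimes s$, where $s$ is a section of
$F^d\cV^{d+q}$. We must show that the sections $s$ obtained in this way
are exactly those which extend to ${}^u\cV^{d+q}$.

We take $\Theta$ from Theorem \ref{metric}. On the fibers it is
cohomologous to $10\theta$, so the two forms define the same Hodge norm
up to a constant factor.

\setcounter{step}{0}
\begin{step}
Suppose that $s$ comes from a smooth $\db$-closed $(N,q)$-form $a$ on
$X_3$. On $X_3^*$ write $a=df_1\wedge\dots\wedge df_m\wedge a'$. The
restriction of $a'$ to $X_y$ represents $s(y)$, so its $L^2$ norm is at
least the Hodge norm of $s(y)$. By Fubini's theorem and \eqref{pa},
\[
\int_{B_2}\|s\|^2\le C\int_{X_2^*}|a|_\Theta^2\,\Theta^N<\infty
\]
if $r\ge N$. Thus $s$ extends to ${}^u\cV^{d+q}$ by Theorem \ref{norm}.
\end{step}

\begin{step}
Conversely, suppose that $s$ extends to ${}^u\cV^{d+q}$ over $B_3$. By
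the hard Lefschetz theorem, multiplication by $\theta^q$ is an
isomorphism $f_*\Omega^{d-q}_{X^*/Y^*}\to R^qf_*\omega_{X^*/Y^*}$. Hence
our section is the class of $\theta^q\wedge u$, where $u$ is a
holomorphic $(N-q)$-form on $X_3^*$ divisible by
$df_1\wedge\dots\wedge df_m$. We show that $u$ extends across $E$.

The form $|u|_\Theta^2\Theta^N$ is a constant multiple of
$u\wedge\bar u\wedge\Theta^q$. By Fubini's theorem and Theorem
\ref{norm}, there is $\delta>0$, independent of $r$, such that
\[
\int_{X_2^*}|\tau|^{-\delta}|u|_\Theta^2\,\Theta^N
=C\int_{B_2}|\tau|^{-\delta}\|s\|^2<\infty.
\]
By \eqref{pu} and H\"older's inequality,
$|\tau|^{-\delta/2}|u|_\gamma\in L^b(X_2,dV)$ for $b=2r/(r+q)$. Choose
$r\ge N$ so large that $b(1+\delta/2)\ge2$. Then the Laurent expansions
of the coefficients of $u$ at smooth points of $E$ have no polar terms.
So $u$ is holomorphic on $X_2$.
\end{step}

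\begin{step}
We extend $\theta^q\wedge u$. We have $d\tau\wedge u=0$. Near a smooth
point of $E$, the function $\tau$ is a power of a coordinate $z_1$, so
$dz_1\wedge u=0$. Thus $u$ pulls back to zero on each component of $E$.
This means that $u$ is a section of $\Omega_X^{N-q}(\log E)(-E)$. In
particular $|u|_{\gamma_{\log}}\le C|\tau|^c$ on $X_1^*$ for some $c>0$.

By Lemma \ref{log} (ii), $\theta^q\wedge u\wedge\xi$ is integrable on
$X_1^*$ for every form $\xi$ of complementary degree which is bounded for
$\gamma_{\log}$. So $\theta^q\wedge u$ defines a current on $X_1$.
Cut-off functions of the form $\zeta(\ell-j)$ have differentials which
are uniformly bounded for $\gamma_{\log}$. Dominated convergence
therefore shows that this current is $\db$-closed. Its class in
$H^q(X_1,\omega_X)$ induces $s$.
\end{step}

This proves the first isomorphism. In particular, all
$R^qf_*\omega_{X/Y}$ are locally free. By relative duality \cite{RRV},
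$R^kf_*\cO_X$ is the dual of $R^{d-k}f_*\omega_{X/Y}$. Poincar\'e duality
identifies the dual of ${}^u\cV^{2d-k}$ with ${}^l\cV^k$, and the second
isomorphism follows.
\end{proof}

\section{Proof of Theorem \ref{disc}}\label{s5}

\begin{proof}[Proof of Theorem \ref{disc}]
Put $d=\dim X-1$ and $K^\bullet=\Omega^\bullet_{X/\Delta}(\log E)$. In the
estimates, $t$ runs through the given sequence.

\setcounter{step}{0}
\begin{step}
We reduce to the case where $\theta_t\ge\gamma_{\log}|_{X_t}$ and
$f^{-1}(0)$ is reduced.

Let $\sigma_i$ be the canonical sections of the components $E_i$ of $E$,
and choose Hermitian metrics on their line bundles. On $X_t$ we have
$\log|\sigma_i|=O(|\log|t||)$. Hence
\[
C\,|\log|t||\,\theta_t+\sum_idd^c(\log|\sigma_i|)^2\ge c\,\gamma_{\log}
\qquad\text{on }X_t
\]
for suitable constants $C,c>0$. Replacing $\theta_t$ by $c^{-1}$ times
the left side multiplies the volume by $O(|\log|t||^d)$.

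Take a toroidal semistable reduction $f'\colon X'\to\Delta'$
\cite{KKMS}, with the natural map $g\colon X'\to X$. It does not change
the smooth fibers, and $g^*\Omega_X^1(\log E)=\Omega^1_{X'}(\log E')$. So
our hypothesis persists. Since $X$ is smooth, $\cO_X$ is a direct summand
of $Rg_*\cO_{X'}$. Thus $R^qf_*K^p$ is torsion-free if
$R^qf'_*\Omega^p_{X'/\Delta'}(\log E')$ is. We may therefore prove local
freeness for $f'$ instead of $f$.
\end{step}

\begin{step}
We show that the Hodge spectral sequence of $K^\bullet|_E$ degenerates at
$E_1$.

Let $\mathsf A^{p,q}$ be the space of smooth $(0,q)$-forms on $X$ with
values in $K^p$. The spectral sequence is that of the double complex
$\mathsf A/t\mathsf A$. Suppose that $a\in F^p\mathsf A$ has degree $p+q$
and that $a=db+te$ with $b,e\in\mathsf A$. We must prove that $a^{p,q}$
is zero in $H^q(E,K^p|_E)$.

We have $K^d|_E=\omega_E$. By Serre duality on $E$, it is enough to show
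that $\sum_i\int_{E_i}a^{p,q}\wedge\eta=0$ for all
$\eta\in\mathsf A^{d-p,d-q}$ with $\db\eta=t\zeta$ for some
$\zeta\in\mathsf A$. This sum equals
$\lim_{t\to0}\int_{X_t}a\wedge\eta$, by dominated convergence. Indeed, in
a chart with $t=z_1\cdots z_r$, the integrand is
$O(|z_2\cdots z_r|^{-1})$ in the coordinates $z_2,\dots,z_{d+1}$ on the
part of $X_t$ where $|z_1|$ is smallest.

We work on the compact K\"ahler manifold $(X_t,\theta_t)$, whose volume
we call $V_t$. The forms $a$, $b$, $e$, $de$, $\eta$ and $\zeta$ are
bounded for $\gamma_{\log}$, hence for $\theta_t$. So their $L^2$ norms
are $O(V_t^{1/2})$. Let $\Pi$ be the spectral projection of the
$\db$-Laplacian $\Box$ for the interval $[0,|t|]$, and let
$G=\Box^{-1}(1-\Pi)$. Then $\|\db^*G\|\le|t|^{-1/2}$ and
\[
\eta=\Pi\eta+\db\db^*G\eta+t\,\db^*G\zeta.
\]
The K\"ahler identity $\Delta_d=2\Box$ gives
$\|d\Pi\eta\|\le(2|t|)^{1/2}\|\eta\|$. Since $a=db+te$, we get
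\[
\Bigl|\int_{X_t}a\wedge\Pi\eta\Bigr|
\le\|b\|\,\|d\Pi\eta\|+|t|\,\|e\|\,\|\eta\|\le C|t|^{1/2}V_t.
\]
Next, $\db a^{p,q}=t(de)^{p,q+1}$ because $a\in F^p$. Hence
\[
\Bigl|\int_{X_t}a^{p,q}\wedge(\db\db^*G\eta+t\,\db^*G\zeta)\Bigr|
\le|t|^{1/2}\bigl(\|de\|\,\|\eta\|+\|a\|\,\|\zeta\|\bigr)
\le C|t|^{1/2}V_t.
\]
As $|t|^{1/2}V_t\to0$, the limit is zero.
\end{step}

\begin{step}
For small $t\ne0$, Step 2, Theorem \ref{steen} and the Fr\"olicher
inequality give
\[
\sum_{p+q=k}h^q(E,K^p|_E)=b_k(X_t)
\le\sum_{p+q=k}h^q(X_t,\Omega^p_{X_t}).
\]
By semicontinuity, each Hodge number is constant near $0$ and equality
holds. Grauert's theorem gives local freeness. The differentials of the
relative spectral sequence are then, inductively, maps of locally free
sheaves which vanish for $t\ne0$. Hence they vanish.\qedhere
\end{step}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{weight}}\label{s6}

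Theorem \ref{main} (i) is \cite[Theorem 1.1 (i)]{FF} applied over $Y^*$,
where the strata are K\"ahler. We recall from \cite[Lemma 3.3, 4.1]{FF}
how this variation arises. Let $(X,D)_\bullet$ be the semisimplicial
space of strata, and let $(K,L,F)$ be the direct image on $Y$ of its
relative de Rham complex. Then $H^k(K)|_{Y^*}=\cV^k$ and
$\Gr_F^0K\simeq Rf_*\cO_X(-D)$. Over $Y^*$, the terms
$\mathcal E_r^{p,q}$ of the spectral sequence of $(K,L)$ are polarizable
variations of Hodge structure, $\mathcal E_1^{p,q}$ is the sum of the
$q$-th cohomology bundles of the strata of dimension $\dim X-p$, and
$\mathcal E_2=\mathcal E_\infty$. Applying $\Gr_F^0$ gives the
restriction to $Y^*$ of the spectral sequence of $(\Gr_F^0K,L)$. The
latter is the spectral sequence in Theorem \ref{weight}. We index $L$ on
cohomology by the filtration of $K$; this shift does not affect the
statements.

\begin{proof}[Proof of Theorem \ref{weight} {\rm(i)}]
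We argue as in \cite[Lemma 3.8]{FF}. By Theorem \ref{pure},
$E_1^{p,q}=\Gr_F^0({}^l\mathcal E_1^{p,q})$. Under this identification
$d_1$ is induced by the differential of $\mathcal E_1$, since both are
maps of locally free sheaves and they agree on $Y^*$. Polarizable
variations form a semisimple category. Therefore $d_1$ splits, and
$E_2^{p,q}=\Gr_F^0({}^l\mathcal E_2^{p,q})$ is locally free. The higher
differentials vanish on $Y^*$, hence inductively on $Y$.
\end{proof}

Put $\mathcal G^k=R^kf_*\cO_X(-D)$. We have just shown that
\begin{equation}\label{gr}
\Gr^L_m\mathcal G^k\simeq\Gr_F^0({}^l\Gr^L_m\cV^k).
\end{equation}
In particular, $\mathcal G^k$ is locally free and $L$ is a filtration by
subbundles.

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)--(v)}]
\setcounter{step}{0}
\begin{step}
We show that the projection
$\pi\colon\cV^k\to\Gr_F^0\cV^k=\mathcal G^k|_{Y^*}$ extends to a morphism
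${}^l\cV^k\to\mathcal G^k$. An extension is unique, so we may shrink $Y$.

As in \cite[4.7]{FF}, resolution of singularities gives a semisimplicial
projective modification $Z_\bullet\to(X,D)_\bullet$, which is an
isomorphism over $Y^*$, such that $Z_n$ is smooth and the preimage $E_n$
of $\Sigma$ has simple normal crossings. Let $(K(\log),L,F)$ be the
direct image of $\Omega^\bullet_{Z_\bullet/Y}(\log E_\bullet)$. Then
$\Gr_F^0K(\log)\simeq\Gr_F^0K$, compatibly with $L$. By
\cite[Lemma 4.6]{FF}, there is an open set $Y_0\supset Y^*$, whose
complement is analytic of codimension at least two, over which $\Sigma$
is smooth and all $\Omega^1_{Z_n/Y}(\log E_n)$ are locally free. These
constructions do not use K\"ahler forms.

Apply Theorem \ref{steen} on transversal discs and use base change, as in
the first part of the proof of \cite[Lemma 4.3]{FF}. We find that each
$H^k(\Gr_m^LK(\log))$ is a lower canonical extension on $Y_0$. The first
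half of \cite[Theorem 3.9]{FF} states that this implies
$H^k(K(\log))\simeq{}^l\cV^k$ on $Y_0$, compatibly with $L$. So the
morphism $K(\log)\to\Gr_F^0K(\log)$ extends $\pi$ to $Y_0$. Hartogs'
theorem extends it to $Y$, and the extension preserves $L$.
\end{step}

\begin{step}
We prove (ii)--(iv). Under \eqref{gr}, the map $\Gr^L_m\pi$ is the
natural surjection ${}^l\Gr^L_m\cV^k\to\Gr_F^0({}^l\Gr^L_m\cV^k)$, because
this is true on $Y^*$. Hence $\pi$ maps $L_m({}^l\cV^k)$ onto
$L_m\mathcal G^k$ for every $m$. Its kernel is a subbundle extending
$F^1\cV^k$, so it equals $F^1({}^l\cV^k)$. This proves (iii). It also
gives $\Gr_F^0\Gr_m^L({}^l\cV^k)\simeq\Gr^L_m\mathcal G^k$, which proves
(ii). Since all $\mathcal G^k$ are locally free, relative duality
\cite{RRV} gives (iv).
\end{step}

\begin{step}
We prove (v). Condition $(*)$ passes from the strata to $Z_n$. Indeed, as
in the proof of Lemma \ref{log} (i), we can add a fixed small multiple of
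$dd^c\log|s_G|^2$ to the K\"ahler forms of the fibers, and this does not
change their volumes.

Apply Theorem \ref{disc} to the transversal discs in $Y_0$. By base
change, the higher direct images of $\Omega^p_{Z_n/Y}(\log E_n)$ are
locally free on $Y_0$. The Hodge spectral sequences of the
$\Gr_m^LK(\log)$ then degenerate at $E_1$ on $Y_0$, since they do so on
$Y^*$. These are the two additional hypotheses in the second half of
\cite[Theorem 3.9]{FF}, whose conclusion is (v) on $Y_0$. The extension
to $Y$ is as in the proof of \cite[Theorem 1.1 (ii)]{FF}. Namely, $F$
extends by subbundles on each ${}^l\Gr^L_m\cV^k$ over all of $Y$, by
Theorem \ref{norm}. Then \cite[Lemma 1.11.2]{Ka2} extends $F$ across
$Y\setminus Y_0$ with all $\Gr_F^p\Gr^L_m$ locally free.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight} {\rm(ii)}]
By \eqref{gr} and duality, $R^if_*\omega_{X/Y}(D)$ has a filtration by
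subbundles whose graded pieces are the canonical extensions of the
smallest steps of the Hodge filtrations of pure polarizable variations
with unipotent local monodromies. Their pull-backs to a projective
variety are nef by the Fujita--Zucker--Kawamata theorem; see
\cite[Theorem 5.21]{FF1} and the proof of \cite[Theorem 1.3]{FF}. An
extension of nef bundles is nef.
\end{proof}

\section{Examples}\label{s7}

The first example is a variant of Kodaira's logarithmic transformation.

\begin{ex}[No K\"ahler model]\label{hopf}
Let $W$ be the blow-up of $\mathbb P^1\times\Delta$, with coordinates
$(s,t)$, at $(0,0)$. Let $P$ be the exceptional curve and $\sigma$ the
canonical section of $\cO_W(P)$. Let $T=\mathbb C^g/\Lambda$ be any
complex torus with $g\ge1$, and let $\lambda\in\Lambda$ be primitive. The
homomorphism
\[
\mathbb C^*\to T,\qquad z\mapsto\frac{\log z}{2\pi\sqrt{-1}}\,\lambda,
\]
turns the frame bundle of $\cO_W(P)$ into a principal $T$-bundle
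$X\to W$. Consider $f\colon X\to\Delta$. The section $\sigma$ gives
$X^*=\mathbb P^1\times T\times\Delta^*$. Its coordinate $u\in T$ differs
from a local fiber coordinate $w$ of $X\to W$ by
$\pm\lambda\log\sigma/2\pi\sqrt{-1}$. So $du$ has logarithmic poles.

Let $\theta_W$ be a K\"ahler form on $W$, and let $\theta_T$ be a flat
K\"ahler form in $u$. Then
\[
\theta=\theta_W+\theta_T+dd^c(\log|t|)^2
\]
is a K\"ahler form on $X^*$ with $\theta\le C\gamma_{\log}$ near the
central fiber. Hence it has order zero. Condition $(*)$ holds as well.
For small $t$ and large $C$, the forms
$C|\log|t||\,\theta_W+\theta_T+dd^c(\log|\sigma|)^2$ on $X_t$ dominate a
fixed Hermitian form and have volume $O(|\log|t||)$.

The component of the central fiber over $P$ has fundamental group
$\Lambda/\mathbb Z\lambda$. Its first Betti number is $2g-1$, so it is
not in class $\mathcal C$. For $g=1$ it is a Hopf surface. Images of
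compact K\"ahler manifolds lie in class $\mathcal C$. Hence no finite base
change of $f$ is bimeromorphic, near $0$, to a family with K\"ahler total
space. If $T$ is not algebraic, then no smooth fiber is projective.
\end{ex}

\begin{ex}[A variation which is not admissible]\label{nonadm}
In Example \ref{hopf}, consider the section $\{s=\infty,\ u=0\}$ of $f$.
Consider also the section given by $w=0$ over the strict transform of
$\{s=t\}$, near which we take $\sigma=t$. Along the second section,
$u=\pm\lambda\log t/2\pi\sqrt{-1}$. Let $X'$ be the blow-up of $X$ along
these two disjoint sections, and let $D$ be the exceptional divisor.

Near both sections $\theta$ dominates a Hermitian form of $X$. Add to
$\theta$ a small multiple of a curvature form of $\cO_{X'}(-D)$ which is
supported near $D$ and positive on the fibers of the blow-up. After
shrinking $\Delta$, we obtain a K\"ahler form of order zero. The same
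correction gives $(*)$. So Theorem \ref{main} applies to $(X',D)$.

Here $\cV^1$ is the first cohomology of $\mathbb P^1\times T$ relative to
the two points. Its weights are $0$ and $1$. The monodromy is trivial on
the graded pieces, but it adds $\pm\lambda$ to a path joining the two
points. Thus its logarithm is nonzero and lowers the weight by exactly
one. The relative monodromy weight filtration does not exist, and the
variation is not admissible. This is in contrast with
\cite[Remark 1.2]{FF}.
\end{ex}

\begin{ex}[K\"ahler fibers do not suffice]\label{twistor}
Let $Z=\cO_{\mathbb P^1}(1)^{\oplus2}/\mathbb Z^4\to\mathbb P^1$ be the
classical twistor family of two-dimensional complex tori. The direct
image of $\omega_{Z/\mathbb P^1}$ is $\cO(-2)$. Let
$\mu\colon\widetilde Y\to Y=\Delta^2$ be the blow-up of the origin, with
exceptional curve $P$. Let $g\colon X\to\widetilde Y$ be the pull-back of
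$Z$ by the projection $\widetilde Y\to\mathbb P^1$, and put
$f=\mu\circ g$. Over $Y\setminus\{0\}$, the morphism $f$ is smooth with
K\"ahler fibers.

The sheaf $R^1\mu_*(g_*\omega_X)$ is supported at $0$. It is nonzero,
because it surjects onto
$H^1(P,g_*\omega_X|_P)=H^1(\mathbb P^1,\cO(-3))$. It injects into
$R^1f_*\omega_X$ by the Leray spectral sequence. Hence $R^1f_*\omega_X$
has torsion.
\end{ex}

\begin{thebibliography}{KKMS}

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan, W.~Schmid, Degeneration of
Hodge structures, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[Ch]{Ch} I.~Chiose, The K\"ahler rank of compact complex
manifolds, J. Geom. Anal. \textbf{26} (2016), 603--615.

\bibitem[DP]{DP} J.-P.~Demailly, M.~P\u aun, Numerical characterization
of the K\"ahler cone of a compact K\"ahler manifold, Ann. of Math.
\textbf{159} (2004), 1247--1274.

\bibitem[E]{E} I.~Enoki, Kawamata--Viehweg vanishing theorem for compact
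K\"ahler manifolds, in \emph{Einstein metrics and Yang--Mills
connections}, Dekker, 1993, 59--68.

\bibitem[F]{F} O.~Fujino, Higher direct images of log canonical divisors,
J. Differential Geom. \textbf{66} (2004), 453--479.

\bibitem[FF1]{FF1} O.~Fujino, T.~Fujisawa, Variations of mixed Hodge
structure and semipositivity theorems, Publ. Res. Inst. Math. Sci.
\textbf{50} (2014), 589--661.

\bibitem[FF2]{FF} O.~Fujino, T.~Fujisawa, Variation of mixed Hodge
structure and its applications, arXiv:2304.00672, version of March 11,
2025.

\bibitem[FFS]{FFS} O.~Fujino, T.~Fujisawa, M.~Saito, Some remarks on the
semipositivity theorems, Publ. Res. Inst. Math. Sci. \textbf{50} (2014),
85--112.

\bibitem[FT]{FT} O.~Fujino, S.~Takayama, Metric nefness of direct image
sheaves under weakly semi-stable K\"ahler morphisms, arXiv:2611.10391.

\bibitem[GL]{GL} B.~Guan, Q.~Li, Complex Monge--Amp\`ere equations and
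totally real submanifolds, Adv. Math. \textbf{225} (2010), 1185--1223.

\bibitem[Ka1]{Ka} M.~Kashiwara, The asymptotic behavior of a variation of
polarized Hodge structure, Publ. Res. Inst. Math. Sci. \textbf{21}
(1985), 853--875.

\bibitem[Ka2]{Ka2} M.~Kashiwara, A study of variation of mixed Hodge
structure, Publ. Res. Inst. Math. Sci. \textbf{22} (1986), 991--1024.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat,
\emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339},
Springer, 1973.

\bibitem[KLS]{KLS} M.~Kerr, R.~Laza, M.~Saito, Deformation of rational
singularities and Hodge structure, arXiv:1906.03917.

\bibitem[Ko]{Ko} J.~Koll\'ar, Higher direct images of dualizing sheaves
I, II, Ann. of Math. \textbf{123} (1986), 11--42; \textbf{124} (1986),
171--202.

\bibitem[LS]{LS} K.~Liu, Y.~Shen, Families of compact complex manifolds
with a K\"ahler fibre, arXiv:2612.03350.

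\bibitem[Mo]{Mo} A.~Moriwaki, Torsion freeness of higher direct images of
canonical bundles, Math. Ann. \textbf{276} (1987), 385--398.

\bibitem[N]{N} N.~Nakayama, Hodge filtrations and the higher direct
images of canonical sheaves, Invent. Math. \textbf{85} (1986), 217--221.

\bibitem[Po]{P} D.~Popovici, Sufficient bigness criterion for differences
of two nef classes, Math. Ann. \textbf{364} (2016), 649--655.

\bibitem[Pr]{Pr} D.~Prill, The divisor class groups of some rings of
holomorphic functions, Math. Z. \textbf{121} (1971), 58--80.

\bibitem[RRV]{RRV} J.-P.~Ramis, G.~Ruget, J.-L.~Verdier, Dualit\'e
relative en g\'eom\'etrie analytique complexe, Invent. Math. \textbf{13}
(1971), 261--283.

\bibitem[Sc]{Sc} W.~Schmid, Variation of Hodge structure: the
singularities of the period mapping, Invent. Math. \textbf{22} (1973),
211--319.

\bibitem[St1]{St1} J.~Steenbrink, Limits of Hodge structures, Invent.
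Math. \textbf{31} (1976), 229--257.

\bibitem[St2]{St2} J.~Steenbrink, Mixed Hodge structure on the vanishing
cohomology, in \emph{Real and complex singularities} (Oslo, 1976),
Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[T]{T} K.~Takegoshi, Higher direct images of canonical sheaves
tensorized with semi-positive vector bundles by proper K\"ahler
morphisms, Math. Ann. \textbf{303} (1995), 389--416.

\end{thebibliography}

\end{document}
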